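# Morita invariance of Poisson K-rings from two commuting actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg proved that a Morita equivalence of Poisson manifolds identifies their semirings of Poisson vector bundles, of homotopy classes of such bundles, and of homogeneous such bundles. We give a short, self-contained proof. It uses one commutator identity and the triviality of flat bundles over simply connected manifolds, and it needs no Lie algebroids. We also show that the two definitions of homogeneity in Ginzburg's paper differ on noncompact manifolds, and that only the one used in his proof is Morita invariant.

## 1. The theorem

Manifolds are smooth, Hausdorff and second countable. Simply connected spaces are nonempty and connected. Vector bundles are real or complex, and operators on sections are linear over the ground field. On a Poisson manifold we write $X_f=\{f,\cdot\}$.

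A *derivation* of a vector bundle $E$ *over* a vector field $X$ is an operator $D$ on $\Gamma(E)$ such that $D(fs)=X(f)s+fDs$. In a local frame, $D=X+\theta$ for a matrix of functions $\theta$. It *preserves* a metric if $X\langle s_1,s_2\rangle=\langle Ds_1,s_2\rangle+\langle s_1,Ds_2\rangle$.

The following definitions are from [G].

A *Poisson vector bundle* over a Poisson manifold $P$ is a vector bundle $E$ with derivations $\nabla_a$ over $X_a$, linear in $a\in C^\infty(P)$, such that
$$
\nabla_{a_1a_2}=a_1\nabla_{a_2}+a_2\nabla_{a_1},\qquad [\nabla_{a_1},\nabla_{a_2}]=\nabla_{\{a_1,a_2\}}. \tag{1}
$$
It is *Hermitian* or *Euclidean* if it carries a metric preserved by every $\nabla_a$. Morphisms are bundle maps commuting with the $\nabla_a$. In each of the four settings (real, complex, Euclidean, Hermitian) there are three semirings under $\oplus$ and $\otimes$.

- $\mathrm{Vect}_\pi(P)$ consists of the isomorphism classes.
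- $\mathrm{Vect}^{\rm def}_\pi(P)$ consists of the homotopy classes. A homotopy is a smooth family $E_t$ of Poisson vector bundles. After reparametrizing, we may take $t\in\mathbb R$.
- $\mathrm{Vect}^{\rm hom}_\pi(P)$ consists of the isomorphism classes of *homogeneous* bundles, those satisfying the following condition.

> **(H)** Every Poisson vector field $\xi$ on $P$ has a *lift*: a derivation $D$ of $E$ over $\xi$ such that $[D,\nabla_a]=\nabla_{\xi(a)}$ for all $a$.

In the metric settings we require lifts to preserve the metric; the proof also works without this requirement. Section 4 discusses Ginzburg's other formulation of homogeneity.

A *Morita equivalence* is a symplectic manifold $W$ with submersions
$$P\xleftarrow{\;p\;}W\xrightarrow{\;q\;}Q$$
such that $p$ is Poisson, $q$ is anti-Poisson, all fibres are simply connected, and $\ker dq$ is the symplectic orthogonal of $\ker dp$. This is Xu's definition [X] with completeness omitted, as in [G].

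**Theorem** (Ginzburg [G, Theorem 5.2 and Corollary 5.3]; part (i) is due to Crainic [C]). *In each of the four settings, a Morita equivalence induces isomorphisms of semirings*

(i) $\mathrm{Vect}_\pi(P)\cong \mathrm{Vect}_\pi(Q)$,

(ii) $\mathrm{Vect}^{\rm def}_\pi(P)\cong \mathrm{Vect}^{\rm def}_\pi(Q)$,

(iii) $\mathrm{Vect}^{\rm hom}_\pi(P)\cong \mathrm{Vect}^{\rm hom}_\pi(Q)$.

*Hence it induces isomorphisms of the Grothendieck rings $K^{\rm def}_\pi$, $KU^{\rm hom}_\pi$ and $KO^{\rm hom}_\pi$.*

### Earlier proofs

The proof in [G], which builds on [C], has four stages.

1. Poisson vector bundles are rewritten as representations of the cotangent Lie algebroid. These are shown to correspond to representations of its Higgins–Mackenzie pull-back [HM] to $W$.
2. The pull-back algebroids coming from $P$ and $Q$ are shown to be anti-isomorphic.
3. A lemma of Ginzburg and Lu [GL, GG] is used to match Poisson vector fields on $P$ and $Q$.
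4. Their local flows are lifted to the bundle over $W$. Holonomy along algebroid paths shows that the lifted flows descend.

The later accounts that I know [F, CF, SV] also work through pull-back algebroids. Stage 2 has a conceptual explanation through gauge transformations of Dirac structures [FM]. Meinrenken [M] recently gave a direct proof of the cohomological counterpart of stage 1. I know of no other proof of (iii).

### What is new

The correspondence of bundles is the one in [C, G], but the proof is different. The algebras $C^\infty(P)$ and $C^\infty(Q)$ act on $p^*E$ by commuting operators. The invariants of the second action are the sections of $E$, and the invariants of the first are the sections of the corresponding bundle over $Q$.

This description is symmetric in $P$ and $Q$, so no algebroids have to be constructed or compared. Stage 3 becomes the rank-one case of the construction, and stage 4 is replaced by two commutators. Of stages 1 and 2, only the elementary Lemma 2 remains. The proof uses no result from the papers cited above.

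The counterexample in Section 4 also appears to be new.

Taking invariants of one of two commuting actions is a classical idea, familiar from Morita theory and Howe duality. Ginzburg uses it for a product with a symplectic manifold [G, Proposition 2.25].

## 2. Two standard facts

For a surjective submersion $p:W\to P$ and a bundle $E\to P$, we regard $\Gamma(E)$ as a subspace of $\Gamma(p^*E)$.

**Lemma 1.** *Let $D$ be a derivation of $E$ over $X$, and let $Y$ be a vector field on $W$ that projects to $X$. Then $D$ extends uniquely to a derivation $D^Y$ of $p^*E$ over $Y$. Moreover,*
$$
[D_1^{Y_1},D_2^{Y_2}]=[D_1,D_2]^{[Y_1,Y_2]}. \tag{2}
$$
*If $D$ preserves a metric, then $D^Y$ preserves its pull-back.*

*Proof.* If $D=X+\theta$ in a local frame, then $Y+\theta\circ p$ is the unique extension in the pulled-back frame. By uniqueness these local operators agree on overlaps. Both sides of (2) are derivations over $[Y_1,Y_2]$ that extend $[D_1,D_2]$, so they are equal. In an orthonormal frame, preserving the metric means that $\theta$ is skew-adjoint, and then so is $\theta\circ p$. ∎

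The next lemma is the only place where simple connectivity is used. The submersion need not be locally trivial.

**Lemma 2.** *Let $q:W\to Q$ be a submersion with simply connected fibres. Let $M\to W$ be a vector bundle with a smooth flat connection along the fibres of $q$. Then $M\cong q^*F$ for a vector bundle $F\to Q$, in such a way that $\Gamma(F)$ is the space of smooth fibrewise parallel sections of $M$.*

*Proof.* Let $F_y$ be the space of parallel sections over $q^{-1}(y)$. Since the fibres are simply connected, evaluation $F_{q(w)}\to M_w$ is bijective for every $w$. Choose a local section $\sigma:U\to W$ of $q$ and a frame of $M$ along $\sigma$. Extend it to a fibrewise parallel frame $e$ over $q^{-1}(U)$.

We check that $e$ is smooth (compare [M, §3.4]). Take a chart $U_0\times\mathbb R^k\subset q^{-1}(U)$ in which $q$ is the projection. There $e(y,z)$ is obtained from $e(y,z_0)$ by solving a linear ODE along the segment from $z_0$ to $z$, with coefficients smooth in $(y,z)$. So if $y\mapsto e(y,z_0)$ is smooth near $y_0$, then $e$ is smooth near all of $\{y_0\}\times\mathbb R^k$.

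Hence the points of $q^{-1}(y_0)$ near which $e$ is smooth form an open and closed subset of that fibre. This subset contains $\sigma(y_0)$, as one sees in a chart where $\sigma$ is given by $z=0$. It is therefore the whole fibre.

Two such frames differ by a smooth matrix function that is constant on fibres, and so comes from a smooth function on the base. Thus the frames make $F$ a smooth bundle with $q^*F\cong M$. A section of $M$ is fibrewise parallel exactly when its coefficients in these frames are constant on fibres. ∎

## 3. Proof of the theorem

Reverse the sign of the bracket on $Q$, and replace $\nabla$ by $-\nabla$ for every bundle over $Q$. This preserves all the notions of Section 1. Now $p$ and $q$ are both Poisson maps, and the hypotheses are symmetric in $P$ and $Q$.

Regard $A=C^\infty(P)$ and $B=C^\infty(Q)$ as Poisson subalgebras of $C^\infty(W)$. The letters $a$ and $b$ denote elements of $A$ and $B$.

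The annihilator of $\ker dp$ is $p^*T^*P$, and the symplectic form identifies this annihilator with $\ker dq$. That is,
$$
da|_{p(w)}\longmapsto X_a(w)\quad\text{is an isomorphism}\quad p^*T^*P\to\ker dq. \tag{3}
$$
Likewise the $X_b$ span $\ker dp$. As the fibres are connected, $A$ and $B$ are each other's centralizers in $C^\infty(W)$, an observation of Weinstein [W].

### Step 1. The transform

Let $E$ be a Poisson vector bundle over $P$, and put $M=p^*E$. Under $p$, the field $X_a$ projects to the Hamiltonian field of $a$, and $X_b$ projects to zero. Applying Lemma 1 to $\nabla_a$ and to the zero derivation gives derivations of $M$,
$$
\alpha_a=(\nabla_a)^{X_a},\qquad \beta_b=0^{X_b}.
$$
By (2),
$$
[\alpha_{a_1},\alpha_{a_2}]=\alpha_{\{a_1,a_2\}},\qquad
[\alpha_a,\beta_b]=0,\qquad
[\beta_{b_1},\beta_{b_2}]=\beta_{\{b_1,b_2\}}. \tag{4}
$$
In a frame pulled back from $P$,
$$
\alpha_a=X_a+\theta(a),\qquad \beta_b=X_b, \tag{5}
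$$
where $\theta$ is a matrix of local vector fields on $P$, by the first identity in (1).

By (3) and (5), there is a connection on $M$ along the fibres of $q$ whose covariant derivative in the direction $X_a$ is $\alpha_a$. The first identity in (4) says that it is flat. Lemma 2 gives a bundle $E'\to Q$ with
$$
M=q^*E',\qquad \Gamma(E')=\{s\in\Gamma(M):\alpha_as=0\text{ for all }a\}.
$$
Since $\beta_b$ commutes with every $\alpha_a$, it restricts to a derivation $\nabla'_b$ of $E'$ over the Hamiltonian field of $b$. These derivations satisfy the first identity in (1) by (5), and the second by (4). So $E'$ is a Poisson vector bundle over $Q$. We call it the *transform* of $E$.

### Step 2. The transform is invertible

Apply Step 1 to $E'$, with $P$ and $Q$ exchanged. The bundle over $W$ is again $M$. The derivation over $X_b$ that extends $\nabla'_b$ is $\beta_b$. The derivation over $X_a$ that kills $\Gamma(E')$ is $\alpha_a$. By the uniqueness in Lemma 1, we therefore obtain the same two actions with their roles exchanged. Hence
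$$
\Gamma(E'')=\{s\in\Gamma(M):\beta_bs=0\text{ for all }b\}.
$$
By (5), these are the sections of $p^*E$ that are constant on the fibres of $p$, that is, the sections of $E$. On them $\alpha_a$ acts as $\nabla_a$. Thus $E''=E$. By symmetry, the same holds for bundles over $Q$.

### Step 3. Proof of (i) and (ii)

*Morphisms.* If $\phi:E_1\to E_2$ is a morphism, then $p^*\phi$ commutes with $\alpha_a$ and $\beta_b$, because the commutators are $C^\infty(W)$-linear and vanish on $\Gamma(E_1)$. So $p^*\phi$ restricts to a morphism $\phi':E_1'\to E_2'$. Since $q^*\phi'=p^*\phi$, we have $\phi''=\phi$. The transform is thus an equivalence of categories.

*Sums and products.* The transform visibly preserves direct sums and the trivial line bundle with $\nabla_a=X_a$. By the uniqueness in Lemma 1, $\alpha_a$ and $\beta_b$ act on $p^*E_1\otimes p^*E_2$ by the Leibniz rule. So the tensor product of two $\alpha$-parallel frames is an $\alpha$-parallel frame, and $(E_1\otimes E_2)'=E_1'\otimes E_2'$ as Poisson vector bundles.

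*Metrics.* If $E$ is Hermitian or Euclidean, then $\alpha_a$ and $\beta_b$ preserve the pulled-back metric on $M$. For $s_1,s_2\in\Gamma(E')$ we get $X_a\langle s_1,s_2\rangle=0$, so $\langle s_1,s_2\rangle$ is a function on $Q$. This defines a metric on $E'$ preserved by $\nabla'$. It pulls back to the same metric on $M$, so $E''=E$ isometrically and isometries go to isometries. This proves (i).

*Homotopies.* For a smooth family $E_t$, the operators (5) depend smoothly on $t$. Applying Lemma 2 to $q\times\mathrm{id}:W\times\mathbb R\to Q\times\mathbb R$ shows that $E_t'$ is a smooth family. The same holds in the other direction. This proves (ii).

### Step 4. Proof of (iii)

Let $E$ be homogeneous, and let $\eta$ be a Poisson vector field on $Q$. We must lift $\eta$ to $E'$.

Because $\eta$ is a derivation of both the product and the bracket, the operators $X_b+\eta(b)$ satisfy (1). They make $Q\times\mathbb R$ a Poisson line bundle. Choose frames of its transform over the members $U_j$ of an open cover of $P$. These frames are nowhere vanishing functions $u_j$ on $p^{-1}(U_j)$ with
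$$\{b,u_j\}+\eta(b)u_j=0.$$
Let $\chi_j\in A$ be a subordinate partition of unity, and put $H=\sum_j\chi_j\log|u_j|$. Since the $\chi_j$ commute with $B$,
$$\{H,b\}=\eta(b)\qquad\text{for all }b.$$

The Jacobi identity gives $\{\{H,a\},b\}=-\{a,\eta(b)\}=0$, so $\{H,a\}\in A$. Thus $X_H$ projects to $\eta$ on $Q$ and to a Poisson vector field $\xi$ on $P$.

Choose a lift $D$ of $\xi$ to $E$, and put $\widetilde D=D^{X_H}$. By (2),
$$
[\widetilde D,\alpha_a]=\alpha_{\xi(a)},\qquad [\widetilde D,\beta_b]=\beta_{\eta(b)}.
$$
For $s\in\Gamma(E')$, the first identity gives $\alpha_a\widetilde Ds=\widetilde D\alpha_as-\alpha_{\xi(a)}s=0$. So $\widetilde D$ restricts to a derivation of $E'$ over $\eta$. The second identity says that this restriction is a lift of $\eta$. By Lemma 1, it preserves the metric if $D$ does.

Hence $E'$ is homogeneous. The converse follows by symmetry and Step 2. This proves (iii), and with it the theorem. ∎

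## 4. The two definitions of homogeneity

This section is not used in the proof. It explains why the theorem is stated with (H). Definition 2.21 of [G] presents (H) as equivalent to the following condition.

> **(I)** Every smooth family $\psi_t$ of Poisson diffeomorphisms with $\psi_0=\mathrm{id}$ is covered by a smooth family of bundle automorphisms $\Psi_t$, with $\Psi_0=\mathrm{id}$ and $\Psi_t^*\nabla_a=\nabla_{\psi_t^*a}\Psi_t^*$ for all $a$.

Ginzburg's proof of (iii) lifts the local flows of arbitrary Poisson vector fields, so it uses (H).

Suppose that $\psi_t$ is generated by the fields $\xi_t$, and that these have lifts $D_t$ depending smoothly on $t$. Then $\psi_t$ is covered as in (I). Indeed, a linear ODE along each trajectory gives automorphisms $\Psi_t$ with $\frac{d}{dt}\Psi_t^*=\Psi_t^*D_t$, which are isometries in the metric settings. For $a_t=a\circ\psi_t^{-1}$ we have
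$$
\frac{d}{dt}\Big(\Psi_t^*\nabla_{a_t}(\Psi_t^*)^{-1}\Big)
=\Psi_t^*\big([D_t,\nabla_{a_t}]-\nabla_{\xi_t(a_t)}\big)(\Psi_t^*)^{-1}=0,
$$
which gives the identity in (I).

It follows that (H) implies (I). By (H), the map $(\xi,D)\mapsto\xi$ is a continuous linear surjection from the Fréchet space of lifts onto that of Poisson vector fields. Smooth curves lift through any continuous linear surjection of Fréchet spaces [T, Proposition 43.9 with Theorems 44.1 and 50.1], so the $D_t$ can be chosen smoothly.

On a closed manifold, (I) also implies (H): differentiate the lift of the flow of $\xi$. So for closed $P$ and $Q$ the theorem holds with either definition. In general it does not.

**Proposition.** *If homogeneity is defined by* (I), *then neither $\mathrm{Vect}^{\rm hom}_\pi$ nor $KU^{\rm hom}_\pi$ is Morita invariant in the Hermitian setting.*

*Proof.* Let $P=\mathbb R$, with coordinate $x$ and zero bracket. Let
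$$
Q=\{(x,u,v)\in\mathbb R^3:u^2+v^2<e^x\},\qquad \pi_Q=\partial_u\wedge\partial_v.
$$
Let $W=Q\times\mathbb R$, with last coordinate $y$ and Poisson tensor $\partial_x\wedge\partial_y-\partial_u\wedge\partial_v$. Put $p=x$, and let $q$ be the projection to $Q$. All fibres are contractible, and $\ker dq=\mathbb R\partial_y$ is the symplectic orthogonal of $\ker dx$. So this is a Morita equivalence.

*Bundles over $P$.* We argue as in [G, Proposition 2.23]. For a Hermitian Poisson vector bundle, $\nabla_x$ is a skew-Hermitian endomorphism and $\nabla_a=\frac{da}{dx}\nabla_x$. Applying (I) to the dilations about a point $x_0$ shows that $\nabla_x(x_0)$ is conjugate to $e^t\nabla_x(x_0)$ for all $t$. Its eigenvalues vanish, so $\nabla=0$ and the bundle is trivial. The resulting Grothendieck ring is $\mathbb Z$.

*Bundles over $Q$.* The symplectic leaves are the discs $x=\text{const}$, and their areas are pairwise distinct. So every Poisson diffeomorphism preserves every leaf. The generator $\xi_t$ of a Poisson isotopy is therefore tangent to the discs and symplectic on each of them. Integration along radii gives a smooth family of functions $h_t$ with $\xi_t=X_{h_t}$. By (1), $\nabla_{h_t}$ is a smooth family of lifts. Hence every Poisson vector bundle over $Q$ satisfies (I).

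Since $x$ is a Casimir on $Q$, the operator $\nabla_x$ is an endomorphism. Its trace at the origin is an additive isomorphism invariant. On the Hermitian line bundles
$$\nabla_b=X_b+ic\,\partial_xb,\qquad c\in\mathbb R,$$
this invariant equals $ic$. So the semiring and the Grothendieck ring of $Q$ are uncountable, whereas those of $P$ are countable. ∎
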